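\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newtheorem{result}{Result}
\newcommand{\tq}{\tilde q}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Instabilities and symmetry-protected persistence of ferrodark solitons at arbitrary ferromagnetic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytical theory of the stability of line ferrodark solitons (FDSs) in a spin-1 Bose-Einstein condensate, valid for all couplings $-1<g_s/g_n<0$ and throughout the easy-plane phase. We prove that the type-I FDS has exactly one unstable branch, of spin-twist character, and that the type-II FDS has exactly one snake branch and at most one spin-twist branch. At $g_s/g_n=-1/2$ the spin-twist bands are found in closed form, and the type-II band closes at a reduced Zeeman energy $\tq=1/3$. Negative inertial mass is not needed for the snake instability: for $g_s/g_n$ near $-1$ the type-II mass is positive, and this soliton is unstable even in one dimension. For perturbations of any size with $\psi_{+1}=\psi_{-1}$, the magnetic domain wall survives for all times, with mean contour length at most the energy divided by the type-I tension. For every period above the snake threshold we construct a stationary wall that carries confined $m=0$ vortex dipoles. The protection depends on the symmetry: arbitrarily small perturbations that break it remove the zero of the magnetization whenever the spin-twist instability is present.
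\end{abstract}

\maketitle

\textit{Introduction---}
In two dimensions (2D) a line soliton in a Bose-Einstein condensate (BEC) is usually short lived, because long-wavelength bends grow and the line gives way to vortices~\cite{KT,Mur}. This snake instability is commonly attributed to a negative inertial mass~\cite{KP}. Ferrodark solitons (FDSs), the magnetic kinks of an easy-plane ferromagnetic spin-1 BEC~\cite{YB21,YB22,YBcore}, do not follow this pattern. Yu and Blakie~\cite{YB24} computed their spectra and dynamics numerically, displaying results for $g_s/g_n=-1/2$. They found a spin-twist instability for the type-I FDS, and both spin-twist and snake instabilities for the type-II FDS. In their simulations the snaking soliton turned into a domain wall carrying $m=0$ vortices and did not fragment. Related spectra appear in Refs.~\cite{YB21,SK}, and later work has treated rings~\cite{ring} and collisions~\cite{coll}. To our knowledge, the number and extent of the unstable bands are known only numerically, and the survival of the wall has been checked only over finite times.

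In this Letter we replace these observations by theorems that hold at every ferromagnetic coupling and, for the dynamics, at all times. We count the unstable modes, bound the deformation of the wall, and construct a stationary vortex-wall composite. Two parts of the accepted picture turn out to need qualification: the type-II inertial mass is not always negative, and the Ising character of the wall is protected only by the symmetry $\psi_{+1}=\psi_{-1}$. Under this symmetry the system is a Rabi-coupled binary BEC~\cite{BM}. For that model the profile corresponding to type-I is known to be unique and monotone~\cite{AFN}, and to be stable in one dimension (1D) at zero Rabi coupling~\cite{ABCP,CPP}. Those results do not cover type-II, the third spin component, or 2D dynamics. Full proofs are in the Supplemental Material.

\textit{Spin-1 BECs---}
The field $\psi=(\psi_{+1},\psi_0,\psi_{-1})^T$ has density $n=|\psi|^2$, magnetization $\mathbf F=\psi^\dagger\mathbf S\psi$, and interaction and Zeeman energy density $g_nn^2/2+g_s|\mathbf F|^2/2+q\psi^\dagger S_z^2\psi$~\cite{KU}. We set $\hbar$, the atomic mass, the background density and $g_n$ to one, and write
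\[
\gamma=-g_s\in(0,1),\quad \kappa=1-2\gamma,\quad \tq=\frac{q}{2\gamma}\in(0,1).
\]
In the variables $u,w=(\psi_{+1}\pm\psi_{-1})/\sqrt2$ and $v=\psi_0$,
\[
\mathbf F=2\big(\mathrm{Re}\,u^*v,\;-\mathrm{Im}\,v^*w,\;\mathrm{Re}\,u^*w\big).
\]
One ground state is $(u,v,w)=(A,B,0)$, with $A^2=(1-\tq)/2$, $B^2=(1+\tq)/2$ and chemical potential $\mu=1-\gamma+q/2$. The Gross-Pitaevskii equation (GPE) is $i\partial_t\psi=\delta E/\delta\psi^*$, where $E=\int(|\nabla\psi|^2/2+W)$ and
\begin{equation}
W=\frac{n^2}{2}-\frac{\gamma}{2}|\mathbf F|^2+q(|u|^2+|w|^2)-\mu n+W_0 .
\label{W}
\end{equation}
The constant $W_0$ makes $W$ vanish in the ground state.

Since $W$ is even in $w$, the dynamics preserves the \emph{symmetric sector} $w=0$. There, with $\rho_u=|u|^2-A^2$ and $\rho_v=|v|^2-B^2$,
\begin{align}
W&=P(\rho_u,\rho_v)+2\gamma(\mathrm{Im}\,u^*v)^2,\label{Ws}\\
P(a,b)&=\tfrac12(a^2+b^2)+\kappa ab\nonumber\\
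&=\tfrac{1-\gamma}{2}(a+b)^2+\tfrac{\gamma}{2}(a-b)^2.\nonumber
\end{align}
The ground states in this sector form two disconnected circles $e^{i\theta}(\pm A,B)$, distinguished by the sign of $F_x$. In the full space a spin rotation connects them.

\textit{FDSs---}
A stationary FDS is a real solution $\phi(x)=(U,V)$ in the symmetric sector. It obeys $H_UU=H_VV=0$, where
\begin{equation}
\begin{aligned}
H_U&=-\tfrac12\partial_x^2+\rho_u+\kappa\rho_v,\\
H_V&=-\tfrac12\partial_x^2+\rho_v+\kappa\rho_u .
\end{aligned}
\label{H}
\end{equation}
Both components are positive for $x>0$ and tend to $(A,B)$. Type-I has $U$ odd and $V$ even, and type-II has the opposite parities. The energy per unit length, or tension, is $\sigma=\int|\phi'|^2dx$. At $\gamma=1/2$~\cite{YB22},
\[
\phi_\rI=(A\tanh Ax,B),\qquad \phi_\rII=(A,B\tanh Bx),
\]
with $\sigma_\rI=4A^3/3$ and $\sigma_\rII=4B^3/3$.

For every $\gamma$ and $\tq$ each type exists and is unique, and type-I satisfies $V>|U|$ (Sec.~I). A basic tool is a splitting of the energy in the manner of Lassoued and Mironescu~\cite{LM}. Let $(X,Y)$ be real, with $(X-A,Y-B)\in H^1(0,\infty)$, and let it vanish at $x=0$ in the same component as $\phi$. Then its energy on $x>0$ equals
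\begin{multline}
\frac\sigma2+\int_0^\infty\!dx\,\Big\{\frac{U^2}{2}\Big[\Big(\frac XU\Big)'\Big]^2+\frac{V^2}{2}\Big[\Big(\frac YV\Big)'\Big]^2\\
+P(X^2-U^2,Y^2-V^2)\Big\}.
\label{split}
\end{multline}

\textit{Dynamical instabilities---}
Perturb a straight FDS by $(\delta u,\delta v)=f_1+if_2$ and $w=w_1+iw_2$, with wavenumber $k$ along $y$, and put $K=k^2/2$. Expanding Eq.~\eqref{W} to second order, the Bogoliubov-de Gennes equations split into two blocks:
\begin{align}
\dot f_1&=(L_-+K)f_2, & \dot f_2&=-(L_++K)f_1,\label{snake}\\
\dot w_1&=(H_U+K)w_2, & \dot w_2&=-(H_V+q+K)w_1.\label{twist}
\end{align}
Here
\begin{align*}
L_+&=\diag(H_U,H_V)+2\begin{pmatrix}U^2&\kappa UV\\ \kappa UV&V^2\end{pmatrix},\\
L_-&=\diag(H_U,H_V)+2\gamma\begin{pmatrix}V^2&-UV\\-UV&U^2\end{pmatrix}.
\end{align*}
Growing solutions $\propto e^{\lambda t}$, square integrable in $x$, are snake modes for Eq.~\eqref{snake} and spin-twist modes for Eq.~\eqref{twist}. The operator in Eq.~\eqref{H} that annihilates the odd component has a single negative eigenvalue. We call it $-\varepsilon_\rI$ for type-I and $-\varepsilon_\rII$ for type-II.

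\begin{result}\label{R1}
For all $0<\gamma<1$ and $0<\tq<1$, every growing mode has real $\lambda$, and:

(a) The type-I FDS has no snake mode. It has exactly one spin-twist mode if $k^2<2\varepsilon_\rI$, and none otherwise.

(b) The type-II FDS has exactly one spin-twist mode if $k^2<2(\varepsilon_\rII-q)$, and none otherwise.

(c) For type-II, $L_-$ has a single negative eigenvalue $-k_s^2/2$, with $0<k_s^2<2\varepsilon_\rII$. There is exactly one snake mode if $0<|k|<k_s$, and none if $|k|\ge k_s$.
\end{result}

The difference between the types is visible in the $S_x$ basis, where the soliton has components $p,r=(V\pm U)/\sqrt2$. In this basis the off-diagonal entries of $L_-$ equal $-q/2$, and $L_-\phi=0$. Integration by parts for $f=(\theta_pp,\theta_rr)$ gives
\begin{equation}
\ip{f}{L_-f}=\frac12\int\!dx\,\big[p^2\theta_p'^2+r^2\theta_r'^2+q\,pr\,(\theta_p-\theta_r)^2\big].
\label{Jos}
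\end{equation}
The Josephson coupling $pr=(V^2-U^2)/2$ is positive everywhere for type-I. It is negative in the core of type-II, and this drives the snake instability.

At $\gamma=1/2$ the negative eigenfunctions of $H_U$ and $H_V$ are $\sech Ax$ and $\sech Bx$, respectively, so that $\varepsilon_\rI=A^2/2$ and $\varepsilon_\rII=B^2/2$. The spin-twist bands are therefore exactly
\begin{equation}
k^2<\frac{1-\tq}{2}\ \ (\text{I}),\qquad k^2<\frac{1-3\tq}{2}\ \ (\text{II}).
\label{bands}
\end{equation}
The closing of the type-II band reported in Ref.~\cite{YB24} thus occurs at $\tq=1/3$.

We turn to the inertial mass of type-II. To first order in its velocity $c$ the soliton is $\phi-ic\chi$, where $\chi$ is the bounded solution of $L_-\chi=\phi'$ with the parities of $\phi'$. Its kinetic energy $\cM c^2/2$ defines the mass $\cM=2\ip{\phi'}{\chi}$.

\begin{result}\label{R2}
(a) The type-II FDS has a growing mode at $k=0$ in the symmetric sector if and only if $\cM>0$. If $\cM<0$, the snake growth rate obeys
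\begin{equation}
\lambda\le |k|\sqrt{\sigma_\rII/|\cM|},
\label{rate}
\end{equation}
and the ratio of the two sides tends to one as $k\to0$.

(b) For every $\tq$ there is a $\gamma_*<1$ such that $\cM>0$ whenever $\gamma_*<\gamma<1$.
\end{result}

The right side of Eq.~\eqref{rate} is the long-wavelength formula of Ref.~\cite{KP}, which here bounds the whole band. At $\gamma=1/2$ we have $\chi=-(B/\tq)(A\tanh Bx,B)$, so $\cM=-3\sigma_\rII/\tq$ and the slope is $\sqrt{\tq/3}$. At this coupling, for $\tq\ge1/3$, the type-II FDS has no growing mode in 1D, whereas the lower-energy type-I FDS always has one.

Reference~\cite{YB24} expected the features found at $\gamma=1/2$ to hold for all $0<\gamma<1$. Result~\ref{R1} confirms this for the existence of the snake branch, but Result~\ref{R2}(b) shows that it fails for the sign of the mass. Near $\gamma=1$ the type-II FDS snakes although its mass is positive, and it is unstable in 1D as well. This resembles the instability of black solitons in saturable media~\cite{KK}.

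\textit{Absence of breakdown at all times and confined vortex dipoles---}
Consider the strip $\Omega$ that is infinite in $x$ and has period $L$ in $y$. A bent soliton $\phi(x-h(y))$, the kind of initial state used in Ref.~\cite{YB24} to follow the snake instability, lies in the symmetric sector. We allow any state in this sector that differs from $\phi_\rI$ or $\phi_\rII$ by a function in $H^2(\Omega)$, however large.

Define the real fields
\begin{equation}
X=\frac{|v+u|-|v-u|}{2},\quad Y=\frac{|v+u|+|v-u|}{2}.
\label{XY}
\end{equation}
They satisfy $X^2+Y^2=n$ and $2XY=F_x$. Their difference of squares $\alpha=Y^2-X^2=\sqrt{n^2-F_x^2}$ is the modulus of the spin-singlet amplitude. Replacing $(u,v)$ by $(X,Y)$ never raises the energy density. It also maps the far fields of \emph{both} types to $(\pm A,B)$, so every state can be compared with the type-I profiles $n_\rI$ and $\alpha_\rI$.

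\begin{result}\label{R3}
For all $\gamma$, $\tq$ and $L$, and any such initial state of energy $E$, the solution exists for all $t$. At every time:

(a) Each line $y=\mathrm{const}$ contains a zero $x_0(y,t)$ of $F_x$, and
\begin{multline}
\int_\Omega\Big\{|\partial_y\psi|^2+(1-\gamma)[n-n_\rI(x-x_0)]^2\\
+\gamma[\alpha-\alpha_\rI(x-x_0)]^2\Big\}\le2(E-\sigma_\rI L).
\label{stab}
\end{multline}

(b) There is a fixed function $D(X,Y)$, equal to $0$ in the left domain and at least $\sigma_\rI$ in the right one, whose contours $D=s$, $0<s<\sigma_\rI$, separate the domains. Their lengths $\ell(s,t)$ obey
\begin{equation}
\frac1{\sigma_\rI}\int_0^{\sigma_\rI}\ell(s,t)\,ds\le\frac{E}{\sigma_\rI}.
\label{length}
\end{equation}
In particular, some closed curve inside the wall winds around the strip, has length at most $E/\sigma_\rI$, and extends in $x$ by at most $\frac12\sqrt{(E/\sigma_\rI)^2-L^2}$.
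\end{result}

For a weakly perturbed type-I FDS the right side of Eq.~\eqref{stab} is small. Its density and magnetization profiles are therefore nonlinearly stable in the symmetric sector, up to displacement. For a weakly perturbed type-II FDS, Eq.~\eqref{length} forces the snake growth to saturate. As the initial perturbation tends to zero, the allowed stretching factor tends to $\sigma_\rII/\sigma_\rI$, which at $\gamma=1/2$ is
\begin{equation}
\frac{\sigma_\rII}{\sigma_\rI}=\Big(\frac{1+\tq}{1-\tq}\Big)^{3/2}.
\end{equation}
The same ratio governs the range of ring radii in the radiation-free approximation of Ref.~\cite{ring}. Here it is a bound that allows for any radiation and any vortex production.

Confinement has a simple origin in this sector. On a loop along which $F_x\ne0$, the phase of $v/u$ stays in an interval of length $\pi$, so $u$ and $v$ have equal winding numbers. Every loop around an unaccompanied $m=0$ vortex therefore meets the set $F_x=0$. Only vortices in which all components wind together can leave it. The bound state of wall and vortices also exists as an exact solution.

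\begin{result}\label{R4}
For all $\gamma$, $\tq$ and every $L>2\pi/k_s$, the GPE has a stationary solution on $\Omega$ with the following properties. The magnetization $F_x$ has the sign of $x$, and $\psi_{+1}=\psi_{-1}$ never vanishes. The component $\psi_0$ vanishes only at $(0,\pm L/4)$, where it has winding numbers $\mp1$. The energy satisfies $\sigma_\rI L<E<\sigma_\rII L$, and $E=\sigma_\rI L+O(\ln L)$ as $L\to\infty$.
\end{result}

These are the positions at which vortices nucleate in the simulations of Ref.~\cite{YB24}. By Eq.~\eqref{stab}, for large $L$ the wall between the vortices is of type-I on average. The construction adapts the minimization within a symmetry class used for solitonic vortices in scalar BECs~\cite{AS,AN}.

The restriction to $w=0$ in Result~\ref{R3} cannot be dropped.

\begin{result}\label{R5}
Let the FDS be of type-I, or of type-II with $\varepsilon_\rII>q$. Then the GPE has a $y$-independent solution for $t\le0$ that tends to the FDS in $H^1$ as $t\to-\infty$ and satisfies $\inf_x|\mathbf F(x,0)|>0$.
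\end{result}

Taking this solution at a very early time as the initial state gives an arbitrarily small perturbation. It later produces a lower bound on $|\mathbf F|$ that does not depend on its size. The component $F_x$ still changes sign, as observed in Refs.~\cite{YB21,YB24}. However, the magnetization now rotates through the core, so the Ising wall has become a Bloch wall.

\textit{Conclusion---}
We have classified the instabilities of both FDSs over the whole easy-plane phase and proved that the snake instability cannot destroy the magnetic domain wall while $\psi_{+1}=\psi_{-1}$. In that sector the type-I tension limits the deformation at all times, and the wall supports stationary confined vortex dipoles. The sign of the Josephson coupling in the core, and not the sign of the inertial mass, decides whether an FDS snakes. We have not determined the stability of the stationary composite, the value of $\gamma_*$, or the late-time state once $\psi_{+1}\ne\psi_{-1}$. The exact bands in Eq.~\eqref{bands} refer to a coupling close to that of $^7$Li~\cite{Huh}, where the threshold near $\tq=1/3$ could be tested.

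\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Stationary profiles}

Let $\Phi_o$ and $\Phi_e$ be the odd and even components of $\phi$. Denote their limits by $\Phi_o^\infty,\Phi_e^\infty$, and the corresponding quantities in Eq.~\eqref{H} by $\rho_o,\rho_e,H_o,H_e$. For either type,
\begin{equation}
\Phi_o''=2(\rho_o+\kappa\rho_e)\Phi_o,\qquad \Phi_e''=2(\rho_e+\kappa\rho_o)\Phi_e .
\label{ode}
\end{equation}

\emph{Existence.} Minimize the energy on $x>0$ over real pairs in $(A,B)+H^1$ with $\Phi_o(0)=0$. Taking absolute values, we may assume both components are nonnegative. Since $|\kappa|<1$, $P$ then controls the squared distance to $(A,B)$, so a minimizer exists. It solves Eq.~\eqref{ode} with $\Phi_e'(0)=0$. A nonzero solution of a linear second-order equation has no double zero, so $\Phi_e>0$ for $x\ge0$, $\Phi_o>0$ for $x>0$, and $\Phi_o'(0)>0$. The limit $(A,B)$ is a nondegenerate minimum of $W$ and is approached exponentially. The first integral is $|\phi'|^2/2=W$, which gives $\sigma=\|\phi'\|^2$.

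\emph{Splitting and uniqueness.} Use the identity
\[
X'^2-U'^2=U^2[(X/U)']^2+[U'(X^2-U^2)/U]'-(U''/U)(X^2-U^2)
\]
and its analogue for $Y,V$. The boundary terms vanish, because $\Phi_e'(0)=0$ and an $H^1$ function vanishing at $0$ is $o(\sqrt x)$. By Eq.~\eqref{ode}, the last terms cancel the linear part of the expansion of $P$. This proves Eq.~\eqref{split} for any positive solution. Hence every positive solution is the unique nonnegative minimizer.

\emph{Monotonicity.} We claim that on $x>0$
\begin{equation}
\rho_o\le0,\qquad\kappa\rho_e\ge0,\qquad \Phi_o'\ge0,\qquad \kappa\Phi_e'\le0 .
\label{mono}
\end{equation}
For $\kappa=0$ this follows from the explicit solutions. Otherwise let $a=\sup\rho_o\ge0$ and $b=\sup(-\kappa\rho_e)\ge0$. If $a>0$, then $\Phi_o''\le0$ where it is attained, so $a\le b$. If $b>0$, then $\kappa\Phi_e''\ge0$ where it is attained, so $b\le\kappa^2a$. Thus $a=b=0$.

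The cross term of $P$ is therefore $-|\kappa||\rho_o||\rho_e|$. Replace $\Phi_o^\infty-\Phi_o$ and $|\Phi_e-\Phi_e^\infty|$ by their nonincreasing rearrangements on $(0,\infty)$. This preserves $\Phi_o(0)=0$, $\int\rho_o^2$ and $\int\rho_e^2$. It does not increase the gradient energy (P\'olya-Szeg\H{o}) and does not decrease $\int|\rho_o||\rho_e|$ (Hardy-Littlewood). By uniqueness the profile is unchanged, which proves Eq.~\eqref{mono}.

\emph{The inequality $V>|U|$ for type-I.} Replacing $(U,V)$ by $(\min\{U,V\},\max\{U,V\})$ on $x>0$ preserves the boundary conditions, the gradient energy, $n$ and $F_x$. It does not increase $qU^2$. Hence $V\ge U$ by uniqueness. Since $H_U-H_V=2\gamma(U^2-V^2)+q$,
\[
[H_V+2\gamma U(U+V)](V-U)=qU>0\qquad(x>0).
\]
This excludes a zero minimum of $V-U$ at $x>0$. At $x=0$ we have $V>0=U$.

\section{Counting the unstable modes}

\emph{A counting lemma.} Each block has the form $\dot a=Tb$, $\dot b=-Sa$, with real Schr\"odinger operators $S$ and $T$. We use the following version of a standard criterion~\cite{VK,KaP}. Suppose that $S\ge0$, and that $T=T_0+R$, where $T_0\ge-\partial_x^2/2$ and $R$ is a bounded potential decaying at infinity. Suppose also that $T$ has at most one negative eigenvalue. Then a growing mode exists if and only if $\ip{b}{Tb}<0$ for some $b\perp\ker S$. It is unique up to normalization, and
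\begin{equation}
-\lambda^2=\min_b\frac{\ip b{Tb}}{\ip b{S^{-1}b}},\qquad \ip b{S^{-1}b}\equiv\sup_g\,[2\ip bg-\ip g{Sg}].
\label{var}
\end{equation}

To prove this, let $\lambda a=Tb$ and $\lambda b=-Sa$ with $\mathrm{Re}\,\lambda>0$. Then $b\perp\ker S$, $\ip a{Sa}>0$, and $\ip b{Tb}=-(\lambda/\lambda^*)\ip a{Sa}$. So $\lambda$ is real and $\ip b{Tb}<0$. For two modes,
\[
\ip{b_1}{Tb_2}=-(\lambda_2/\lambda_1)\ip{a_1}{Sa_2}=-(\lambda_1/\lambda_2)\ip{a_1}{Sa_2},
\]
which vanishes if $\lambda_1\neq\lambda_2$. Thus $T$ is negative definite on the span of all such $b$, and there is at most one mode.

Conversely, $S(H^3)$ is dense in $H^1\cap(\ker S)^\perp$, so a negative direction in that space makes the infimum in Eq.~\eqref{var} negative. Since $S\le C(1-\partial_x^2)$, the normalization $\ip b{S^{-1}b}=1$ bounds $\|b\|_{H^{-1}}$. The inequality $\|b\|^2\le\|b\|_{H^1}\|b\|_{H^{-1}}$ then shows that the infimum is finite and minimizing sequences are bounded in $H^1$. The forms of $T_0$ and $S^{-1}$ are weakly lower semicontinuous, and that of $R$ is weakly continuous. A weak limit is therefore nonzero and attains the infimum. Varying it in the directions $Sg$ gives $STb=-\lambda^2b$, and $a=Tb/\lambda$ completes the mode.

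\emph{The scalar operators.} For $i=o,e$ and any $g$ that vanishes where $\Phi_i$ does,
\begin{equation}
\ip g{H_ig}=\frac12\int\Phi_i^2\,[(g/\Phi_i)']^2\,dx\ge0.
\label{gs}
\end{equation}
So $H_e\ge0$, and $H_e$ has no $L^2$ kernel. Also $H_o\ge0$ on functions with $g(0)=0$. The bounded zero-energy solution $\Phi_o$ has one node, so by Sturm's theorem $H_o$ has exactly one negative eigenvalue.

\emph{The operator $L_+$.} Its essential spectrum is bounded away from zero because $|\kappa|<1$. On vectors with the parities of $\phi$ it is strictly positive, by Eq.~\eqref{gs} and the positivity of its matrix part for $x\ne0$. For the opposite parities, restrict to $x>0$ and, if $\kappa>0$, reverse the sign of the $e$ component. The off-diagonal entry becomes $-2|\kappa|UV$, and by Eq.~\eqref{mono} the zero mode $\phi'$ becomes nonnegative. For $\kappa\ne0$ the Perron-Frobenius theorem says that the lowest eigenvalue is simple and has a positive eigenfunction. That eigenfunction cannot be orthogonal to $\phi'$, so the eigenvalue is zero. For $\kappa=0$ the operator is diagonal; one entry has the positive zero mode $\Phi_o'$, and the other is strictly positive. In all cases $L_+\ge0$, its kernel is spanned by $\phi'$, and there is a gap above zero.

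\emph{The operator $L_-$.} For type-I, $p,r>0$, and Eq.~\eqref{Jos} gives $L_-\ge0$. For type-II, let $c_R(x)=c(x/R)$ be a smooth even cutoff equal to one near the origin, and take $f=c_R(|p|,|r|)$ in the $S_x$ basis. Taking absolute values changes only the off-diagonal term, so
\[
\ip f{L_-f}=\frac12\int n\,c_R'^2\,dx-2q\int_{pr<0}c_R^2\,|pr|\,dx .
\]
This is negative for large $R$, since $pr<0$ near $x=0$. The essential spectrum is $[0,\infty)$, so there is a negative eigenvalue. Because $L_-\ge\diag(H_U,H_V)$, there is only one, and it is at least $-\varepsilon_\rII$. Equality would require an eigenfunction $(0,g)$ with $\int U^2g^2=0$, which is impossible. By Eq.~\eqref{gs}, the eigenfunction has the parities of $\phi'$.

\emph{Proof of Result~\ref{R1}.} Apply the lemma to Eq.~\eqref{snake} with $(S,T)=(L_++K,L_-+K)$. Apply it to Eq.~\eqref{twist} with $(S,T)=(H_V+q+K,H_U+K)$ and $b=w_2$ for type-I, and with $(S,T)=(H_U+K,H_V+q+K)$ and $b=-w_1$ for type-II. The kernel of $S$ is trivial except in Eq.~\eqref{snake} at $k=0$. The stated bands are the ranges of $k$ in which $T$ has a negative eigenvalue.

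\section{Inertial mass of the type-II FDS}

\emph{Existence of $\chi$.} The solutions of $L_-h=0$ with the parities of $\phi'$ form a two-dimensional space. As $x\to\infty$, solutions behave as $1$, $x$ or $e^{\pm2\sqrt\gamma x}$. Hence some nonzero $h$ equals $(a+bx)(A,B)$ up to exponentially small terms.

Suppose that $b=0$. Then $\ip{c_Rh}{L_-c_Rh}\to0$ and $\|L_-c_Rh\|\to0$ as $R\to\infty$. If $h_v(0)\ne0$, subtract a multiple of $c_Rh$ from the negative eigenfunction of $L_-$ so that the $v$ component vanishes at $0$. The form stays negative for large $R$, contradicting Eq.~\eqref{gs}. If $h_v(0)=0$, Eq.~\eqref{gs} forces $h_u/U$ to be constant and $Vh_u=Uh_v$. Since $h_u$ is odd, $h=0$, again a contradiction.

So $b\ne0$. As $L_-(x\phi)=-\phi'$, the function $\chi=h/b-x\phi$ is the unique bounded solution with these parities, and $\chi'$ decays exponentially.

\emph{Proof of Result~\ref{R2}(a).} For $0<k<k_s$ put $T=L_-+K$ and $\cM(k)=2\ip{\phi'}{T^{-1}\phi'}$, a decreasing function of $k$. With $R=1/k$ we have $Tc_R\chi=\phi'+e$, where $\|e\|=O(k^{3/2})$, $\|c_R\chi\|=O(k^{-1/2})$ and $\|T^{-1}\|=O(k^{-2})$. Therefore
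\[
\tfrac12\cM(k)=\ip{\phi'-e}{c_R\chi}+\ip e{T^{-1}e}=\tfrac12\cM+O(k).
\]

The negative eigenvalue of $T+\zeta|\phi'\rangle\langle\phi'|$ reaches zero exactly when $1+\zeta\cM(k)/2=0$. Hence $T$ has a negative direction orthogonal to $\phi'$ if and only if $\cM(k)>0$~\cite{VK}. Letting $k\to0$, $L_-$ has such a direction if and only if $\cM>0$. The counting lemma gives the first claim.

Now let $\cM<0$. By Eq.~\eqref{var}, $\lambda^2$ is the least $z$ for which $T+z(L_++K)^{-1}\ge0$. The gap of $L_+$ gives
\[
\frac{|\phi'\rangle\langle\phi'|}{\sigma_\rII K}\le(L_++K)^{-1}\le\frac{|\phi'\rangle\langle\phi'|}{\sigma_\rII K}+C .
\]
The left inequality yields $\lambda^2\le\sigma_\rII k^2/|\cM(k)|\le\sigma_\rII k^2/|\cM|$. For small $k$ the right inequality yields $\lambda^2\ge\sigma_\rII k^2/|\cM(k')|$, where $k'^2=k^2+2C\lambda^2\to0$. This proves the second claim.

\emph{Proof of Result~\ref{R2}(b).} Fix $\tq$ and take any sequence $\gamma\to1$. It suffices to show that $\cM>0$ eventually along a subsequence. By Eq.~\eqref{mono}, $U$ and $V$ are bounded by $A$ and $B$ and are nondecreasing on $x>0$. A subsequence thus converges in $C^2_{\rm loc}$ to a solution of Eq.~\eqref{ode} with $\kappa=-1$. On $x>0$ this limit satisfies
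\[
(UV)''=2U'V'\ge0,\qquad U'^2+V'^2=(U^2-V^2+\tq)^2 .
\]
The product $UV$ is convex, bounded, nonnegative and zero at the origin, so it vanishes identically. The second equation gives $V'(0)\ge\tq$. Hence $U=0$ and $V=\sqrt{\tq}\tanh(\sqrt{\tq}\,x)$.

The $vv$ entry of $L_-$ is $-\partial_x^2/2+n-\mu$. It converges locally to $-\partial_x^2/2-\tq\sech^2(\sqrt{\tq}\,x)$, which has a negative eigenvalue. We can therefore fix a compactly supported $f_0=(0,g)$ such that, far along the subsequence, $\ip{f_0}{L_-f_0}\le-c_0<0$ and $|\ip{\phi'}{f_0}|\le C$.

Choose $R$ beyond the support of $g$. Let $\theta(x)$ be odd, vanish on $[0,R]$, rise linearly to $1$ on $[R,2R]$, and return linearly to zero very far away over a length $R$. The density increases to $1$, while $n(2R)<\tq$ far along the subsequence. Placing the return far enough out, we obtain
\[
\ip{\phi'}{\theta\phi}=\int_0^\infty\theta n'\,dx\ge\frac{1-\tq}{2},\qquad
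\ip{\theta\phi}{L_-\theta\phi}=\int_0^\infty n\theta'^2dx\le\frac2R .
\]
Thus $f=f_0+s\theta\phi$ is orthogonal to $\phi'$ for some $|s|\le2C/(1-\tq)$. The supports are disjoint, so $\ip f{L_-f}\le-c_0+2s^2/R$. This is negative once $R$ is fixed large enough, and $\cM>0$ follows.

\section{Evolution of the wall at all times}

\emph{Global existence.} In the symmetric sector the GPE reads
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+\mathcal V(\psi)\psi,\qquad
\mathcal V=\begin{pmatrix}n+q-\mu&-\gamma F_x\\-\gamma F_x&n-\mu\end{pmatrix}.
\label{gpe}
\end{equation}
The equation for $f=\psi-\phi$ is locally well posed in the algebra $H^2(\Omega)$ and conserves $E$. By Eq.~\eqref{Ws}, $E$ bounds $\|\nabla f\|$ and $\|n-1\|$. Since $\mathcal V$ is Hermitian,
\[
\frac{d}{dt}\|f\|^2=2\,\mathrm{Im}\ip f{[\mathcal V(\psi)-\mathcal V(\phi)]\phi},\qquad
|\mathcal V(\psi)-\mathcal V(\phi)|\le C(|f|+|n-1|).
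\]
So $\|f\|_{H^1}$ is bounded on finite time intervals. The Brezis-Gallouet inequality~\cite{BG} then gives $\|f\|_\infty^2\le C\ln(e+\|f\|_{H^2})$ on such intervals. Combined with $\frac d{dt}\|f\|_{H^2}\le C(1+\|f\|_\infty^2)\|f\|_{H^2}$, this excludes blowup.

\emph{Proof of Result~\ref{R3}(a).} The fields in Eq.~\eqref{XY} have the same $n$ and $F_x$ as $\psi$. Moreover $Y^2-X^2=|v^2-u^2|\ge|v|^2-|u|^2$, so $X^2\le|u|^2$. Equation~\eqref{W} then gives $W(X,Y)\le W(\psi)$. For each derivative, the inequality $|\partial|g||\le|\partial g|$ applied to $g=v\pm u$ gives $|\partial X|^2+|\partial Y|^2\le|\partial\psi|^2$.

The function $f$ is continuous and tends to zero uniformly as $|x|\to\infty$. Hence $(X,Y)\to(\pm A,B)$ as $x\to\pm\infty$, and $X$ has a leftmost zero $x_0(y,t)$ on each line. Apply Eq.~\eqref{split} for type-I on $x>x_0$, and after reflection on $x<x_0$. The 1D energy of $\psi$ on that line is at least
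\[
\sigma_\rI+\int P\big(X^2-U^2(x-x_0),\,Y^2-V^2(x-x_0)\big)\,dx .
\]
Insert the diagonal form of $P$, integrate over $y$, and add $\int|\partial_y\psi|^2/2$. This gives Eq.~\eqref{stab}.

\emph{Proof of Result~\ref{R3}(b).} We use the device of Modica and of Fonseca and Tartar~\cite{Mod}. For $z\in\mathbb R^2$, let $D(z)$ be the infimum of the 1D energy over real paths on $(-\infty,0]$ that lie in $(-A,B)+H^1$ and end at $z$. Then $D(-A,B)=0$. A path ending at $(A,B)$ can be continued by a constant and must cross $X=0$, so Eq.~\eqref{split} gives $D(A,B)\ge\sigma_\rI$.

Extend a path by the segment from $z$ to $z'$, traversed at the best constant speed. This shows that $|D(z')-D(z)|\le|z'-z|\max\sqrt{2W}$, with the maximum taken over the segment. The continuous function $d=D(X,Y)$ on $\Omega$ therefore obeys
\[
|\nabla d|\le\sqrt{2W(X,Y)}\,|\nabla(X,Y)|\le\tfrac12|\nabla\psi|^2+W(\psi).
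\]
The coarea formula~\cite{MSZ}, $\int|\nabla d|=\int\ell(s,t)\,ds$, gives Eq.~\eqref{length}.

For $0<s<\sigma_\rI$ the contour $d=s$ is compact, contains no ground state value, and separates the two ends of $\Omega$. At least one such contour has length at most $E/\sigma_\rI$. A compact separating set of finite length contains a closed curve that winds once around $\Omega$. If this curve has extent $h$ in $x$, its length is at least $\sqrt{L^2+4h^2}$, which gives the last claim.

\section{Stationary vortex-domain wall composite}

To prove Result~\ref{R4}, write $u=u_1+iu_2$ and $v=v_1+iv_2$. Minimize the energy over $(A,B)+H^1$ on the cell $x>0$, $|y|<L/4$, subject to
\[
u_2=v_2=0\ \text{ on } y=\pm L/4,\qquad u_2=v_1=0\ \text{ on } x=0 .
\]
Replacing the four real fields by their absolute values preserves these conditions, the gradient energy, $|u|$ and $|v|$. It does not decrease $|F_x|=2|u_1v_1+u_2v_2|$. We may thus take a nonnegative minimizing sequence. The Poincar\'e inequality in $y$ bounds $u_2$ and $v_2$ in $L^2$. Also $|u_1-A|\le|\rho_u|/A+u_2$, and likewise for $v_1$. The sequence is bounded in $H^1$, so a nonnegative minimizer exists.

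Extend it across $x=0$ by $(u,v)\to(u^*,-v^*)$, and across $y=\pm L/4$ by complex conjugation. Both maps are symmetries of the stationary equation. The result is a smooth stationary solution on $\Omega$, whose energy is four times that of the cell.

\emph{Energy below type-II.} Let $g$ be the negative eigenfunction of $L_-$. By its parities, $\phi_\rII+i\delta\,g(x)\cos(2\pi y/L)$ is admissible. Its energy differs from that of $\phi_\rII$ by a positive multiple of $\delta^2[(2\pi/L)^2-k_s^2]$, plus $O(\delta^4)$. Hence $E<\sigma_\rII L$. Real admissible fields have energy at least $\sigma_\rII L$ by Eq.~\eqref{split}, so the minimizer is not real. It therefore depends on $y$, and Eq.~\eqref{stab} gives $E>\sigma_\rI L$.

\emph{Zeros.} By Eq.~\eqref{gpe}, for $j=1,2$,
\[
(-\tfrac12\nabla^2+n+q-\mu)u_j=\gamma F_xv_j,\qquad(-\tfrac12\nabla^2+n-\mu)v_j=\gamma F_xu_j .
\]
The right sides are nonnegative in the cell. By the strong maximum principle, each field is either positive there or identically zero. The fields $u_1$ and $v_1$ are nonzero because of their limits, so $F_x>0$ in the cell. If one of $u_2,v_2$ vanished, the equations would force the other to vanish, and the minimizer would be real. So all four are positive.

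Apply the maximum principle again across the boundaries where each field is even. We find that $u_1>0$ on all of $\Omega$, that $v_1$ has the sign of $x$, and that $v_2$ has the sign of $\cos(2\pi y/L)$. The product $u_2v_2$ is nonnegative for $x>0$ and odd in $x$. These signs give the stated zeros, the winding numbers and the sign of $F_x$.

\emph{Large period.} Use the trial field $\varrho\,e^{i\theta}\phi_\rI$ on the cell, where
\[
\theta=\arctan\frac{\cos(2\pi y/L)}{\sinh(2\pi x/L)}
\]
and $\varrho$ is the smaller of $1$ and the distance to the nearest corner. This field is admissible. The unit neighborhoods of the corners cost $O(1)$, and elsewhere $\int n|\nabla\theta|^2=O(\ln L)$. Hence $E\le\sigma_\rI L+O(\ln L)$.

\section{Nonlinear growth of the spin-twist mode}

To prove Result~\ref{R5}, consider $y$-independent fields in which $(u,v)$ has the parities of $\phi$ and $w$ is even. The GPE preserves this class. For the perturbation $f$ it has the form $\dot f=\mathcal Af+\mathcal N(f)$ in $H^1(\mathbb R)$, where $\mathcal N$ is a sum of bounded quadratic and cubic forms.

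Let $f^{(1)}$ be the real spin-twist mode at $k=0$, with growth rate $\lambda$. In the notation of the counting lemma it has $\ip b{Tb}<0$, so $b(0)\ne0$ by Eq.~\eqref{gs}. Since the mode is unique, it is even and belongs to our class. In this class $L_\pm\ge0$, so $\lambda$ is the only eigenvalue of $\mathcal A$ with positive real part.

The limits of $\mathcal A$ at $x\to\pm\infty$ describe stable ground states and have imaginary spectrum. Hence $z-\mathcal A$ is Fredholm for $\mathrm{Re}\,z>0$~\cite{KaP}. As $\mathcal A$ is a bounded perturbation of a skew-adjoint operator, $z-\mathcal A$ has an inverse of norm $O(1/z)$ for large real $z$, and so has index zero. It follows that the operators $(j\lambda-\mathcal A)^{-1}$, $j\ge2$, exist and are uniformly bounded.

We now use Poincar\'e's series for an unstable manifold (compare Ref.~\cite{Gre}). Set $f=\sum_{j\ge1}s^jf^{(j)}$ with $s=s_0e^{\lambda t}$. For $j\ge2$, $(j\lambda-\mathcal A)f^{(j)}$ must equal the coefficient of $s^j$ in $\mathcal N(f)$, which involves only lower orders. By induction, $\|f^{(j)}\|_{H^1}$ is bounded by the $j$th Taylor coefficient of the analytic solution of
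\[
G(s)=\|f^{(1)}\|_{H^1}\,s+C\,[G(s)^2+G(s)^3],\qquad G(0)=0 .
\]
For small $s_0>0$ the series thus converges for all $t\le0$. It solves the GPE and tends to zero as $t\to-\infty$.

Uniformly in $x$, the magnetization of this solution is
\[
\mathbf F=\big(2UV,\,-2sVw_2,\,2sUw_1\big)+O(s^2),
\]
where $w_1+iw_2$ is the $w$ component of $f^{(1)}$. For type-I, $V(0)w_2(0)\ne0$, and for type-II, $U(0)w_1(0)\ne0$, because $b(0)\neq0$. So $|\mathbf F|\ge c\,s$ in a fixed neighborhood of the core when $s$ is small. Outside that neighborhood $|UV|$ is bounded below. Taking $s_0$ small gives $\inf_x|\mathbf F(x,0)|>0$.

\end{document}
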